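# High Dimensional Linear GMM with Many Invalid Instruments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how precisely a coefficient of a sparse linear GMM model can be learned when up to $k$ of its $q$ instruments are invalid and their identity is unknown. Regressors and instruments may both outnumber the observations, every instrument may be weak, and the errors may be heteroskedastic. We assume a majority rule, but no separation between valid and invalid instruments. We find the minimax rate, including its logarithmic factors, as a function of $k$, $q$ and the strength of the instruments. Gaussian inference at the rate available with valid instruments is possible if and only if $k=o(\sqrt q)$. Consistent estimation is possible even when a fixed share of the instruments is invalid and every first-stage $t$-statistic has bounded mean. Estimators can adapt to an unknown $k$ at no cost in rate. Confidence intervals cannot, and we find the exact order of their loss.

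*Keywords:* GMM, invalid instruments, many weak instruments, desparsification, minimax rates, uniform inference.

## 1 Introduction

A GMM estimate is only as credible as the moment conditions behind it. When there are thousands of instruments, as in Mendelian randomization, some of these conditions will fail. Many of the failures will be too small to detect one at a time, yet together they can dominate the sampling error.

Inference with many endogenous regressors has been developed by Caner and Kock (2018), Gold, Lederer and Tao (2020), and Belloni, Hansen and Newey (2022). These papers take every moment condition to be correct. Caner and Kock close by asking what many invalid instruments do to such inference, and what the remedy is. We answer both questions for models with a dense first stage.

One line of work on invalid instruments tries to find and discard them; see Andrews (1999), Han (2008), Kang et al. (2016), Guo et al. (2018), and Caner, Han and Lee (2018). Lin et al. (2024) allow many weak instruments, with $q<n$ and one endogenous regressor. Inference after selection requires the violations to be large enough to detect. Kolesár et al. (2015) avoid selection by assuming that the violations are orthogonal to the first stage.

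A second line seeks uniform validity. Kang et al. (2022) take unions of confidence sets, and Gautier and Rose (2021) allow some endogenous instruments in their high-dimensional confidence sets. Guo (2023) gives intervals that are robust to selection errors, provided enough valid instruments are individually strong. Mei, Fan and Guo (2026) treat several regressors. Armstrong and Kolesár (2021) obtain near-optimal intervals for a fixed number of moments and a convex set of violations. To our knowledge, the optimal precision with a growing number of possibly invalid instruments was unknown, even for one regressor.

Let $\tau$ be the typical mean of a first-stage $t$-statistic, and put

$$
\epsilon_k=\frac{k+\sqrt q}{q},\qquad \ell_k=\ln\Big(e+\frac{k^2}{q}\Big),\qquad h(x)=\min(x,x^2).
$$

Our results are expressed through two rates,

$$
r(k)=\min\Big\{1,\frac{\epsilon_k}{h(\tau\sqrt{\ell_k})}\Big\},\qquad 
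\bar r(k)=\min\Big\{1,\frac{\sqrt{\epsilon_k}}{\tau\sqrt{\ell_k}}\Big\}.
$$

Theorem 2 shows that $r(k)$ is the minimax rate for one coefficient, and the optimal length of a confidence interval when the bound $k$ is known. Theorem 3 shows that $k=o(\sqrt q)$ is the exact condition for Gaussian inference at rate $r(0)$. Theorem 4 shows that the optimal length becomes $\bar r(k)$ when no bound is known.

The closest mathematical results concern Gaussian location models with contaminated means. Our problem reduces to such a model if there is one regressor, the first stage is known and constant across instruments, and the sample moments are independent Gaussians with a common variance. There, Kotekal and Gao (2024) found the counterpart of $r(k)$, following Cai and Jin (2010) and Carpentier et al. (2021). Wang, Chai and Gao (2026) found the counterpart of $\bar r(k)$. From this literature we take the idea of deconvolving at a slowly growing frequency.

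That reduction removes three difficulties. In GMM the sample moments are dependent and non-Gaussian, with unknown law. The first stage is estimated and may be weaker than its own noise, which produces the quadratic branch of $h$. There is also a high-dimensional nuisance parameter. We handle the first difficulty with a deconvolution that needs no knowledge of the noise law, built from the products that McLeish (1974) used to prove central limit theorems. We handle the other two by desparsifying with weights that are bounded on every instrument.

Section 2 gives the model and the first-step estimators, and Section 3 their oracle inequalities. Section 4 constructs the desparsified estimator. Section 5 contains the main theorems and Section 6 the tuning parameters. Proofs are in the Appendix.

## 2 Notation, model and estimator

### 2.1 Notation

We write $\|x\|_0$ for the number of nonzero entries of $x$, $x_S$ for $x$ with the entries outside $S$ set to zero, and $e_j$ for the $j$th unit vector. Scalar functions act on vectors entry by entry. The standard normal density and distribution function are $\phi$ and $\Phi$, and $\mathrm i=\sqrt{-1}$. Positive constants $c,C$ may change between lines. Unless stated otherwise, they depend only on the constant $K$ of Section 3 and, where it appears, on the level $\alpha$.

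### 2.2 The model

We observe i.i.d. vectors $(Y_i,X_i,Z_i)\in\mathbb R\times\mathbb R^p\times\mathbb R^q$, $i=1,\dots,n$, with

$$
Y_i=X_i'\beta_0+u_i,\qquad G=\sqrt n\,EZ_1X_1',\qquad \zeta=\sqrt n\,EZ_1u_1 .
$$

All regressors may be endogenous. Instrument $l$ is *valid* if $\zeta_l=0$. For uncorrelated instruments this agrees with the direct-effects definition of Kang et al. (2016). The $l$th row of $G$ is $G_l'$.

Let $W_i=(Y_i,X_i')'$ and $\theta(a)=\sqrt n\,EZ_1W_1'a$. With $a_b=(1,-b')'$,

$$
\theta(a_b)=G(\beta_0-b)+\zeta,\qquad \theta\big((0,v')'\big)=Gv .
$$

### 2.3 Bounded moments and the first-step estimators

Define

$$
\psi(x)=2\int_0^1(1-z)\frac{\sin zx}{z}\,dz,\qquad \psi_\nu(x)=\frac{\psi(\nu x)}{\nu},\qquad \chi=1-\psi' .
$$

The function $\psi_\nu$ is close to the identity near zero and is bounded by $\pi/\nu$. A large $\nu$ therefore limits the influence of an invalid moment. Applying $\psi_\nu$ to a sample moment would blur it on the scale of the noise, so we estimate its value at the *population* moment instead.

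For $x\in\mathbb R^m$, put $\Pi_z(x)=\prod_{i=1}^m(1+\mathrm izx_i)$ and

$$
\Psi(x)=2\int_0^1(1-z)\frac{\operatorname{Im}\Pi_z(x)}{z}\,dz,\qquad 
\Psi_1(x)=2\int_0^1(1-z)\operatorname{Re}\Pi_z(x)\,dz .
$$

In terms of the elementary symmetric polynomials, $\Psi=S_1-S_3/6+S_5/15-\cdots$ and $\Psi_1=1-S_2/6+\cdots$. Both take $O(m^2)$ operations to compute. No observation is multiplied by itself, so they act as jackknives of all orders.

For a block of observations $I$, define $\hat m(I,a,\nu)\in\mathbb R^q$ and $\hat G(I)$ by

$$
\hat m_l(I,a,\nu)=\frac1\nu\Psi\Big(\Big(\frac{\nu\sqrt n}{|I|}Z_{il}W_i'a\Big)_{i\in I}\Big),\qquad 
\hat G(I)=\frac{\sqrt n}{|I|}\sum_{i\in I}Z_iX_i' .
$$

Lemma A.2 shows that $\hat m$ is nearly unbiased for $\psi_\nu(\theta(a))$.

The tuning parameters $\eta,\rho,T,s_1,\omega$ used below are given in Section 6. Their orders are $T\asymp\ln q$, $s_1\asymp s_0$ and $\omega=\omega_k\asymp\sqrt{\ell_k}$, where $s_0$ bounds $\|\beta_0\|_0$. Split off disjoint blocks $I_{t1},\dots,I_{t4}$ of size $n_t=\lfloor n/(12t^2)\rfloor$ for $t=1,\dots,T$. The remaining block $I_0$ has size $n_0\ge n/3$.

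Let $\mathcal T$ keep the $s_1$ entries of a vector that are largest in absolute value, and then project onto the Euclidean ball of radius $K$. Starting from $b_T=0$, compute

$$
b_{t-1}=\mathcal T\Big(b_t+\eta\,\hat G(I_{t2})'\hat m(I_{t1},a_{b_t},\omega\rho^t)\Big),\qquad t=T,\dots,1, \tag{1}
$$

and set $\hat\beta=b_0$. This is iterative hard thresholding (Blumensath and Davies, 2009; Jain, Tewari and Kar, 2014) applied to the bounded moments.

For very large $k$ we use

$$
\hat J(b,\nu)=\sum_{l=1}^q\Big[1-\Psi_1\Big(\Big(\frac{\nu\sqrt n}{n_0}Z_{il}W_i'a_b\Big)_{i\in I_0}\Big)\Big].
$$

This estimates $J(b,\nu)=\sum_l\chi(\nu\theta_l(a_b))$, a smoothed count of the moments violated at $b$. Let $\tilde\beta$ minimize $\hat J(b,\omega_q)$ over a $1/n$-net of $\{b:\|b\|_0\le s_0,\ \|b\|_2\le K\}$ with at most $(3Knp)^{s_0}$ points.

## 3 Assumptions and oracle inequalities

Fix any $K$ above a sufficiently large universal constant. The quantities $p,q,s_0,\tau,k$ may depend on $n$, with $1\le s_0\le p$.

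**Assumption 1.** For all unit vectors $w\in\mathbb R^q$ and $a\in\mathbb R^{p+1}$,

$$
E\exp(|w'Z_1W_1'a|/K)\le2,\qquad \operatorname{var}(w'Z_1W_1'a)\ge1/K .
$$

**Assumption 2.** $\|\beta_0\|_0\le s_0$ and $\|\beta_0\|_2\le K$. For every unit vector $v\in\mathbb R^p$,

$$
\|Gv\|_2\le K\tau\sqrt q,\qquad 
\#\{l:\zeta_l=0,\ |G_l'v|\ge\tau/K\}\ \ge\ \|\zeta\|_0+q/K .
$$

**Assumption 3.** $n\le q^K$, $\;p\le q/K$, $\;q\tau^2\le n$, and $s_0\ln q\le K\sqrt q\min(1,\tau^2)$.

For $0\le k\le q$, let $\mathcal P(k)$ be the set of distributions satisfying Assumptions 1 and 2 with $\|\zeta\|_0\le k$. Write $\mathcal P=\mathcal P(q)$. Assumption 3 is maintained throughout.

Assumption 1 permits heteroskedasticity and correlated instruments. It asks for exponential moments, where Caner and Kock (2018) use polynomial ones.

Assumption 2 is a majority rule with a margin: in each direction, the valid and relevant instruments outnumber the invalid ones. It identifies $\beta_0$, since any other coefficient vector violates strictly more moments. For $p\le q/K$, it holds with probability tending to one if $G$ has independent $N(0,\tau^2)$ entries and at most $40\%$ of the instruments are invalid. It places no lower bound on the nonzero entries of $\zeta$ and allows them to be aligned with the first stage.

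The concentration parameter is of order $\mu^2=q\tau^2$. The first two assumptions force $\mu^2=O(n)$, so $q\tau^2\le n$ is a normalization. Assumption 3 allows $p$ and $q$ to be almost as large as $n^2$. When $q\asymp n$ and $\tau\asymp1$, its last part is the familiar condition $s_0\ln q=O(\sqrt n)$.

We do not adopt the normalization of Caner and Kock, which keeps the singular values of $EZ_1X_1'$ above $c\sqrt q$. That makes the nuclear norm of this matrix at least $cp\sqrt q$. With bounded second moments the norm is $O(\sqrt{pq})$, so $p$ would have to be bounded.

**Theorem 1.** *There is $c_0>0$, depending only on $K$, such that for $n$ sufficiently large each of the following holds with probability at least $1-C/q$.*

*(i) If $k\le c_0q$ and $P\in\mathcal P(k)$, then $\|\hat\beta-\beta_0\|_2\le C\bar r(k)$.*

*(ii) If $P\in\mathcal P$, then $\|\tilde\beta-\beta_0\|_2\le C/(\tau\sqrt{\ln q})$.*

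## 4 Desparsification

### 4.1 The desparsified estimator

Fix $j\in\{1,\dots,p\}$. Given weights $\hat w\in\mathbb R^q$ and $0<\nu\le\omega$, define

$$
\hat b_j=\hat\beta_j+\hat w'\hat m_0,\qquad \hat m_0=\hat m(I_0,a_{\hat\beta},\nu).
$$

Put $\delta=\beta_0-\hat\beta$, $\theta=G\delta+\zeta$ and $R=\psi_\nu(\theta)-G\delta$. Then

$$
\hat b_j-\beta_{0j}=\hat w'\big(\hat m_0-\psi_\nu(\theta)\big)+\Delta,\qquad 
\Delta=\hat w'R-(e_j-G'\hat w)'\delta . \tag{2}
$$

For $\Delta$ to be small, the weights need two properties. First, $G'\hat w$ must be close to $e_j$ in the maximum norm, as in Javanmard and Montanari (2014). Second, no instrument may carry a large weight, since any of them could be invalid.

### 4.2 Constructing $\hat w$

Let $\omega_*=\min(\omega,1/\tau)$ and $\nu_t=\omega_*\rho^{1-t}$. Let $\mathcal S_t(x)=\operatorname{sign}(x)(|x|-\lambda_t)_+$ be soft thresholding, with $\lambda_t$ given in Section 6. Starting from $v_1=e_j$, compute for $t=1,\dots,T$

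$$
\hat m_t=\hat m\big(I_{t3},(0,v_t')',\nu_t\big),\qquad 
v_{t+1}=\mathcal S_t\big(v_t-\eta\,\hat G(I_{t4})'\hat m_t\big),
$$

and set $\hat w=\eta\sum_{t=1}^T\hat m_t$.

The vector $v_t$ is the part of $e_j$ that remains to be matched. It shrinks geometrically, while the blocks shrink only polynomially. For this reason the sample splitting costs no logarithmic factor. No sparsity of $(G'G)^{-1}$ is needed.

## 5 Testing and uniformly valid confidence intervals

Fix $\alpha\in(0,1/5]$. A confidence set is *honest* over a class if its coverage is at least $1-\alpha$ for every distribution in that class.

**Theorem 2.** *For $n$ sufficiently large and all $0\le k\le q$, the following hold.*

*(i) There is an estimator $\hat b_j^*$, not depending on $k$, with*

$$
\inf_{P\in\mathcal P(k)}P\big(|\hat b_j^*-\beta_{0j}|\le Cr(k)\big)\ge1-\alpha .
$$

*If $k\le c_0q$, the same bound holds for $\hat b_j$, computed with $\nu=\omega$ and truncated to $[-K,K]$.*

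*(ii) Every estimator $\check b_j$ satisfies*

$$
\sup_{P\in\mathcal P(k)}P\big(|\check b_j-\beta_{0j}|\ge cr(k)\big)\ge1/3 .
$$

*Every interval $\mathcal C$ for $\beta_{0j}$ that is honest over $\mathcal P(k)$ satisfies $\sup_{P\in\mathcal P(k)}P(\operatorname{diam}\mathcal C\ge cr(k))\ge1/2$.*

**Some remarks**

1. The interval $\hat b_j^*\pm Cr(k)$ is honest over $\mathcal P(k)$, and its length has optimal order.

2. For $k=O(\sqrt q)$ the rate is $r(0)\asymp\sqrt{\mu^2+q}/\mu^2$, the usual rate with many valid instruments.

3. Under Assumption 3, uniformly consistent estimation is possible if and only if
$$
\mu^2\gg\frac{k+\sqrt q}{\ln(e+k^2/q)} .
$$
For $k=0$ this is the condition $\mu^2\gg\sqrt q$ of Chao and Swanson (2005) and Mikusheva and Sun (2022).

4. Take $q=n$, $\tau=1$ and $k=q/10$. No instrument need be detectably relevant or detectably invalid. The coefficient can still be estimated consistently, at the optimal rate $(\ln n)^{-1/2}$.

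We next ask when an ordinary $t$-test is available. Let $\hat\sigma_j^2$ be $n/n_0$ times the sample variance of $\hat w'Z_i(Y_i-X_i'\hat\beta)$ over $i\in I_0$.

**Theorem 3.** *(i) Suppose that*

$$
\varsigma_n=\frac k{\sqrt q}+\frac{s_0\ln q}{\sqrt q\min(1,\tau^2)}\to0,
$$

*and choose $\nu\to0$ with $\varsigma_n/\nu\to0$. Then*

$$
\sup_{P\in\mathcal P(k)}\sup_{x\in\mathbb R}\Big|P\Big(\frac{\hat b_j-\beta_{0j}}{\hat\sigma_j}\le x\Big)-\Phi(x)\Big|\to0,\qquad 
\inf_{P\in\mathcal P(k)}P\big(0<\hat\sigma_j\le Cr(0)\big)\to1 . \tag{3}
$$

*(ii) If $k/\sqrt q\not\to0$, then no estimator and standard error satisfy (3), for any constant $C$.*

Finally, suppose that the researcher assumes the majority rule but specifies no bound on the number of invalid instruments.

**Theorem 4.** *For $n$ sufficiently large, the following hold.*

*(i) There is a Euclidean confidence ball $\mathcal C$ for $\beta_0$, honest over $\mathcal P$, such that for every $k$*

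$$
\inf_{P\in\mathcal P(k)}P\big(\operatorname{diam}\mathcal C\le C\bar r(k)\big)\ge1-\alpha .
$$

*(ii) Every interval $\mathcal C$ for $\beta_{0j}$ that is honest over $\mathcal P$ satisfies, for every $k$,*

$$
\sup_{P\in\mathcal P(k)}P\big(\operatorname{diam}\mathcal C\ge c\bar r(k)\big)\ge1/2 .
$$

With $q=n$ and $\tau=1$ we have $r(0)=n^{-1/2}$ but $\bar r(0)=n^{-1/4}$. Thus no specification test or selection rule can recover the usual length while remaining honest, even when all instruments are in fact valid. The loss is a power of $q$, so it is invisible when $q$ is held fixed.

## 6 Tuning parameter choice

Set

$$
\eta=\frac1{2K^7q\tau^2},\qquad \rho=\Big(1-\frac1{4K^{10}}\Big)^{1/6}.
$$

Let $T$ be the least integer with $\rho^T\le q^{-K-2}$. Let $s_1>s_0$ be the least integer with $1+\sqrt{s_0/(s_1-s_0)}\le1/\rho$. With the constants $C_1,C_2$ fixed in the Appendix, put

$$
\omega^2=\omega_k^2=\frac{\ell_k}{8C_1},\quad 
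\Lambda=C_1e^{C_1\omega^2},\quad 
\lambda=\frac{\Lambda}{\min(1,\tau)}\sqrt{\frac{\ln q}q},\quad 
\lambda_t=\frac{C_2t^2\lambda}{\nu_t\tau}.
$$

These choices use the class parameters $K$, $s_0$ and $\tau$. They are designed to attain the rates, and their constants are not optimized. The estimators $\hat\beta$ and $\hat b_j$ run in polynomial time. The estimator $\tilde\beta$ requires a search that is exponential in $s_0$, and it is needed only to cover $k$ above a small constant multiple of $q$.

## 7 Conclusion

With a dense first stage, high-dimensional linear GMM tolerates $o(\sqrt q)$ invalid instruments without losing its rate or its Gaussian limit, and it tolerates no more. Beyond that point the optimal precision is $r(k)$, or $\bar r(k)$ for intervals that must adapt to $k$. Our results do not cover regressors identified by only a few instruments, or the plurality rule. Sharp constants and practical tuning also remain open.

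## Appendix

Throughout, $n$ is sufficiently large. Assumption 3 gives $q\le K^2n^2$, so $n_t\ge n/(24t^2)$ for $t\le T$. It also gives

$$
y_n:=s_0\ln(3Knq)\le C\min(\sqrt n,\sqrt q).
$$

Put $\kappa=1+k/\sqrt q$, $\gamma=k/q+s_0\lambda^2$ and $H=h(\omega\tau)=\omega\omega_*\tau^2$. Since $\Lambda=C_1(e+k^2/q)^{1/8}$,

$$
\Lambda^4\le C\kappa,\qquad s_0\lambda^2\le K\Lambda^2/\sqrt q\le Cq^{-1/4},\qquad 1/q\le\gamma\le C\epsilon_k . \tag{A.1}
$$

We use Bernstein's inequality in the following form. Let $d_1,\dots,d_m$, $m\le n$, be martingale differences with $E[e^{|d_i|/b}\mid\mathcal F_{i-1}]\le2$. Then $E[e^{zd_i}\mid\mathcal F_{i-1}]\le e^{z^2b^2}$ for $|z|\le1/b$, and hence

$$
P\Big(\Big|\sum_id_i\Big|>4b\sqrt{ny}\Big)\le2e^{-3y},\qquad 0<y\le n. \tag{A.2}
$$

### A.1 Two auxiliary lemmas

We have $\psi'(x)=\big(\sin(x/2)/(x/2)\big)^2$. Hence $\psi$ is odd, increasing, 1-Lipschitz and bounded by $\pi$, with $\psi(x)\ge x/2$ on $[0,1]$. Moreover,

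$$
|\psi(x)-x|\le\min(|x|,x^2),\qquad c\min(1,x^2)\le\chi(x)\le\min(1,x^2),\qquad \chi(x)\ge1-4/x^2 . \tag{A.3}
$$

In the next two lemmas, $(F,f)$ is either $(\Psi,\psi)$ or $(\Psi_1,\psi')$.

**Lemma A.1.** *$F$ is affine in each argument, and $\partial_i\Psi$ equals $\Psi_1$ evaluated at the other arguments. Furthermore,*

$$
\Big|F(x)-f\Big(\sum_ix_i\Big)\Big|\le e^{\|x\|_2^2/2}-1,\qquad |\partial_iF(x)|^2\le\prod_{i'\ne i}(1+x_{i'}^2).
$$

*Proof.* Since $|\ln(1+\mathrm iy)-\mathrm iy|\le y^2/2$ for real $y$, we have for $0\le z\le1$

$$
|\Pi_z(x)-e^{\mathrm iz\sum_ix_i}|\le e^{z^2\|x\|_2^2/2}-1\le z^2\big(e^{\|x\|_2^2/2}-1\big).
$$

Integration gives the first inequality. The other claims follow by differentiating the product. ∎

**Lemma A.2.** *Let $x_1,\dots,x_m\in\mathbb R^q$, $m\le n$, be i.i.d. with $E\exp(\sqrt n|w'x_1|/\sigma)\le2$ for all unit $w$. Put $\vartheta=mEx_1$ and $\hat f_l=F(x_{1l},\dots,x_{ml})$. Fix $w\in\mathbb R^q$, and let $L=Ce^{C\sigma^2}$ with $C$ large enough.*

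*(i) $\|E\hat f-f(\vartheta)\|_1\le e^{\sigma^2/2}-1$ and $\operatorname{var}(w'\hat f)\le2\sigma^2e^{2\sigma^2}\|w\|_2^2$. In particular, $E[w'(\hat f-f(\vartheta))]^2\le L^2\|w\|_2^2$.*

*(ii) For $\ln q\le y\le y_n$, with probability at least $1-3e^{-3y}$,*

$$
\|\hat f\|_\infty\le L,\qquad |w'(\hat f-f(\vartheta))|\le L\sqrt y\,\|w\|_2 .
$$

*Proof.* (i) Let $\bar x=Ex_1$. The tail condition gives $\|\bar x\|_2^2\le\sigma^2/n$ and $E(w'x_1)^2\le2\sigma^2\|w\|_2^2/n$. Because $F$ is affine in each argument, $E\hat f_l=F(\bar x_l,\dots,\bar x_l)$. By Lemma A.1, the biases therefore sum to at most

$$
\sum_l\big(e^{m\bar x_l^2/2}-1\big)\le e^{m\|\bar x\|_2^2/2}-1\le e^{\sigma^2/2}-1 .
$$

Replacing the arguments one at a time gives

$$
w'(\hat f-E\hat f)=\sum_{i=1}^md_i,\qquad d_i=\sum_lw_lA_{il}(x_{il}-\bar x_l), \tag{A.4}
$$

where $A_{il}=\partial_iF(x_{1l},\dots,x_{i-1,l},\bar x_l,\dots,\bar x_l)$. The $d_i$ are martingale differences with $Ed_i^2\le(2\sigma^2/n)\sum_lw_l^2EA_{il}^2$. Lemma A.1 gives $EA_{il}^2\le(1+2\sigma^2/n)^m\le e^{2\sigma^2}$, which proves (i).

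(ii) Choose a constant $B$ with $B\sqrt n\ge4y_n$. Fix $l$ and let $\xi_i=\sqrt n|x_{il}|/\sigma$. Then $P(\max_i\xi_i>B\sqrt n)\le2ne^{-B\sqrt n}$, and

$$
E\exp\Big(\frac{\xi_i^2\,1\{\xi_i\le B\sqrt n\}}{2B\sqrt n}\Big)\le1+\frac{E\xi_i^2e^{\xi_i/2}}{2B\sqrt n}\le1+\frac{16}{2B\sqrt n}.
$$

Hence $\sum_i\xi_i^2\le(16+2B^2)n$ except with probability $3ne^{-B\sqrt n}$. A union bound over $l$ gives $\max_l\sum_ix_{il}^2\le C\sigma^2$ except with probability $e^{-3y}$.

On this event, Lemma A.1 bounds all $|\hat f_l|$ and $|A_{il}|$ by $Ce^{C\sigma^2}$. Truncate the predictable variables $A_{il}$ at that level. Then apply (A.2) to (A.4) with $b=Ce^{C\sigma^2}\sigma\|w\|_2/\sqrt n$, and add the bias from (i). ∎

Call $(I,a,\nu)$ *regular* if $\nu\|a\|_2n/|I|\le C_0\omega$, where $C_0=24(K+1)\max_{t\ge1}t^2\rho^{t-1}$. For such a triple, Lemma A.2 applies to $x_i=\nu\sqrt nZ_iW_i'a/|I|$ with $\sigma=KC_0\omega$ and $\vartheta=\nu\theta(a)$. We fix $C_1\ge1$ so that the resulting $L$ is at most $C_1e^{C_1\omega^2}=\Lambda$ for every $\omega$.

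### A.2 Oracle inequalities for the first-step estimators

**Lemma A.3.** *(i) If $\nu\tau\|v\|_2\le1$, then $\|v-\eta G'\psi_\nu(Gv)\|_2\le\rho^3\|v\|_2$.*

*(ii) Let $I,I'$ be disjoint blocks of size $n_t$, let $(I,a,\nu)$ be regular, and write $\hat m=\hat m(I,a,\nu)$. There is a constant $C_2$ such that, with probability at least $1-Cq^{-2}$, we have $\|\hat m\|_\infty\le\Lambda/\nu$ and*

$$
\eta\|G'(\hat m-\psi_\nu(\theta(a)))\|_\infty+\eta\|(\hat G(I')-G)'\hat m\|_\infty\le\frac{C_2t^2\lambda}{\nu\tau}.
$$

*Proof.* (i) Every term of $v'G'\psi_\nu(Gv)=\sum_l(G_l'v)\psi_\nu(G_l'v)$ is nonnegative. At least $q/K$ terms are at least $\tau^2\|v\|_2^2/(2K^2)$. Also $\|G'\psi_\nu(Gv)\|_2\le K^2q\tau^2\|v\|_2$. Expanding the square gives the factor $1-1/(4K^{10})=\rho^6$.

(ii) Apply Lemma A.2(ii), with $y=\ln q$, to each column of $G$. This bounds $\|\hat m\|_\infty$, and it bounds the first norm by $K\tau\Lambda\sqrt{q\ln q}/\nu$. Conditionally on $\hat m$, (A.2) and a union bound show that the second norm is at most

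$$
C(n/n_t)\|\hat m\|_2\sqrt{\ln q}\le Ct^2\Lambda\sqrt{q\ln q}/\nu .
$$

Multiply both bounds by $\eta$. ∎

**Proof of Theorem 1.** (i) Let $S$ be the support of $\beta_0$, and let $U$ be the set of indices that $\mathcal T$ keeps in a vector $z$. No entry of $z$ in $S\setminus U$ is larger in absolute value than an entry in $U\setminus S$. Thus

$$
\|z_{S\setminus U}\|_2^2\le\frac{s_0}{s_1-s_0}\|(z-\beta_0)_{U\setminus S}\|_2^2 .
$$

Since $z_U-\beta_0=(z-\beta_0)_{U\cup S}-z_{S\setminus U}$, and the projection cannot increase the distance to $\beta_0$,

$$
\|\mathcal T(z)-\beta_0\|_2\le\rho^{-1}\|(z-\beta_0)_{U\cup S}\|_2 . \tag{A.5}
$$

Write $\delta_t=\beta_0-b_t$ and $D_t=\omega\rho^t\tau\|\delta_t\|_2$. Step $t$ of (1) uses fresh blocks and a regular triple with $\nu=\omega\rho^t$. Applying Lemma A.3(ii) conditionally, its conclusion holds at all steps with probability at least $1-C/q$.

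The vector $\psi_\nu(G\delta_t+\zeta)-\psi_\nu(G\delta_t)$ has at most $k$ nonzero entries, so its norm is at most $2\pi\sqrt k/\nu$. After multiplication by $\eta G'$, the norm is at most $C\sqrt{k/q}/(\nu\tau)$. Lemma A.3 and (A.5) therefore give, whenever $D_t\le1$,

$$
D_{t-1}\le\rho D_t+C\big(\sqrt{k/q}+t^2\sqrt{s_0}\,\lambda\big).
$$

We have $D_T\le1/q$, and $T^2\sqrt{s_0}\lambda\to0$ by (A.1). If $c_0$ is small, the last term in the display is at most $1-\rho$, and induction gives $D_t\le1$ for all $t$. Summing the recursion yields

$$
\omega\tau\|\hat\beta-\beta_0\|_2\le C\sqrt\gamma . \tag{A.6}
$$

Together with (A.1) and $\|\hat\beta-\beta_0\|_2\le2K$, this proves (i).

(ii) Use Lemma A.2(ii) with $w=(1,\dots,1)'$ and $y=y_n$. With probability at least $1-C/q$, at all points of the net,

$$
|\hat J(b,\omega_q)-J(b,\omega_q)|\le Cq^{1/8}\sqrt{qy_n}=o(q).
$$

By (A.3), $J\le\|\zeta\|_0+o(q)$ at the net point nearest to $\beta_0$. If $\omega_q\tau\|b-\beta_0\|_2\ge C$ with $C$ large, Assumption 2 and (A.3) give

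$$
J(b,\omega_q)\ge(\|\zeta\|_0+q/K)(1-4K^2/C^2)\ge\|\zeta\|_0+q/(2K).
$$

Such a $b$ cannot be the minimizer. ∎

### A.3 Properties of $\hat w$

**Lemma A.4.** *Fix $R\in\mathbb R^q$. With probability at least $1-C/q$, we have $\|v_t\|_2\le\rho^{3(t-1)}$ for $t\le T+1$, and*

$$
\|e_j-G'\hat w\|_\infty\le\frac{C\lambda}{\omega_*\tau},\qquad 
\|\hat w\|_\infty\le\frac{C\Lambda\omega}{qH},\qquad 
|R'\hat w|\le\frac{C\omega}{qH}\big(\|R\|_1+\Lambda\sqrt{\ln q}\,\|R\|_2\big).
$$

*Proof.* Suppose $\|v_t\|_2\le\rho^{3(t-1)}$. Then step $t$ uses a regular triple, and $\nu_t\tau\|v_t\|_2\le1$. On the event of Lemma A.3(ii), the argument of $\mathcal S_t$ is within $\lambda_t$ of $v_t-\eta G'\psi_{\nu_t}(Gv_t)$ in every entry. Each entry of $v_{t+1}$ is then no larger in absolute value than the corresponding entry of that vector. Lemma A.3(i) gives $\|v_{t+1}\|_2\le\rho^{3t}$, which completes the induction.

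On the same events, $\|v_t-\eta G'\hat m_t-v_{t+1}\|_\infty\le2\lambda_t$. Summing over $t$,

$$
\|e_j-G'\hat w\|_\infty\le\rho^{3T}+2\sum_t\lambda_t\le C\lambda/(\omega_*\tau).
$$

Next, Lemma A.2(ii) and $|\psi|\le\pi$ give, with the stated probability,

$$
\|\hat m_t\|_\infty\le\Lambda/\nu_t,\qquad |R'\hat m_t|\le\big(\pi\|R\|_1+\Lambda\sqrt{\ln q}\,\|R\|_2\big)/\nu_t .
$$

The last two claims follow because $\eta\sum_t\nu_t^{-1}\le C\omega/(qH)$. ∎

**Lemma A.5.** *If $k\le c_0q$ and $P\in\mathcal P(k)$, then with probability at least $1-C/q$ the remainder in (2) satisfies $|\Delta|\le C\omega\gamma/(\nu H)$.*

*Proof.* The vector $\delta$ has at most $Cs_0$ nonzero entries. By (A.6) and Lemma A.4,

$$
|(e_j-G'\hat w)'\delta|\le\frac{C\lambda}{\omega_*\tau}\cdot\frac{\sqrt{s_0\gamma}}{\omega\tau}\le\frac{C\gamma}H .
$$

By (A.3), $|\nu R_l|\le\min\{|\nu G_l'\delta|,(\nu G_l'\delta)^2\}+2\pi1\{\zeta_l\ne0\}$. Hence

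$$
\|\nu R\|_1+\|\nu R\|_2^2\le C\big(k+\nu^2\|G\delta\|_2^2\big)\le Cq\gamma . \tag{A.7}
$$

The vector $R$ is independent of the blocks used for $\hat w$, and $\Lambda^2\ln q\le q\gamma$. The last bound of Lemma A.4 now gives $|\hat w'R|\le C\omega\gamma/(\nu H)$. ∎

### A.4 Proofs of the upper bounds

**Proof of Theorem 2(i).** Let $k\le c_0q$ and $\nu=\omega$. Condition on all blocks except $I_0$. On the event of Lemma A.4, Lemma A.2(i) shows that the first term in (2) has second moment at most

$$
\frac{\Lambda^2\|\hat w\|_2^2}{\omega^2}\le\frac{C\Lambda^4}{qH^2}\le\frac{C\epsilon_k^2}{\kappa H^2}.
$$

By Lemma A.5 and (A.1), for every sufficiently large constant $x$,

$$
P\big(|\hat b_j-\beta_{0j}|>x\epsilon_k/H\big)\le\frac C{x^2\kappa}+\frac Cq . \tag{A.8}
$$

This proves the claim about $\hat b_j$.

To remove the dependence on $k$ we use the method of Lepski (1991). Let $k_i=2^i\sqrt q$ for $i=0,\dots,m$, where $m$ is the last index with $k_i\le c_0q$. Let $\mathcal I_i$ be the interval $\hat b_j\pm x\epsilon_{k_i}/H$ tuned for $k_i$. Using Theorem 1(ii), let

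$$
\mathcal I_{m+1}=[-K,K]\cap\big[\tilde\beta_j\pm C/(\tau\sqrt{\ln q})\big].
$$

Take $\hat b_j^*$ in $\bigcap_{i'\ge i}\mathcal I_{i'}$ for the least $i$ that makes this set nonempty, and take it to be zero if there is none.

Given $k$, let $i$ be the least index with $k_i\ge k$, or $m+1$ if there is none. The terms $1/\kappa$ in (A.8) are summable along the grid, and $m=O(\ln q)$. For large $x$, all intervals from index $i$ onward therefore contain $\beta_{0j}$ with probability at least $1-\alpha$. In that case $\hat b_j^*$ and $\beta_{0j}$ both lie in $\mathcal I_i\cap\mathcal I_{m+1}$.

This set has length at most $Cr(k)$. Indeed, if $i\le m$, then $\epsilon_{k_i}\le2\epsilon_k$ and $\ell_{k_i}\ge\ell_k$. Otherwise $k\ge c_0q/2$, so $r(k)\ge c\min\{1,1/(\tau\sqrt{\ln q})\}$. ∎

**Proof of Theorem 3(i).** Take any sequence of distributions in $\mathcal P(k)$. Here $\omega\asymp\Lambda\asymp1$, $\sqrt q\gamma=O(\varsigma_n)$ and $r(0)\asymp1/(\sqrt qH)$. By Lemma A.5, $\Delta=o_p(r(0))$. By Lemma A.4, $\sqrt q\|\hat w\|_\infty\le Cr(0)$ with probability tending to one.

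*Step 1: linearization.* Condition on all blocks except $I_0$, and use the notation of Lemma A.2 with $\sigma=C\nu$. Let $V=\nu^{-1}\sum_{i\in I_0}\hat w'(x_i-\bar x)$. By (A.4), the first term in (2) differs from $V$ by a bias of at most $C\nu\|\hat w\|_\infty$ and a martingale with variance at most

$$
C\|\hat w\|_\infty^2\max_i\sum_lE(A_{il}-1)^2 .
$$

By Lemma A.1, $A_{il}$ is a conditional expectation of $\Psi_1$ evaluated at $n_0-1$ observations. Lemma A.2(i) and (A.3) thus give

$$
E(A_{il}-1)^2\le C\nu^2+C\min(1,\nu^2\theta_l^2).
$$

As in (A.7), the sum over $l$ is at most $Cq(\nu^2+\gamma)=o(q)$. Hence $\hat b_j-\beta_{0j}=V+o_p(r(0))$.

*Step 2: the linear term.* Conditionally, $V$ is a sum of centered i.i.d. variables. By Assumption 1, its variance is of exact order $\|\hat w\|_2^2$, and the standardized summands have bounded fourth moments. The Berry–Esseen and Chebyshev inequalities show that $V/\hat\sigma_j$ is asymptotically standard normal on $\{\hat w\neq0\}$. They also show that $c\|\hat w\|_2\le\hat\sigma_j\le C\|\hat w\|_2$ with probability tending to one. It remains to prove that $r(0)/\|\hat w\|_2=O_p(1)$.

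*Step 3: the size of the weights.* Passing to subsequences, we may assume that $\tau$ is bounded away from zero or tends to zero. In the first case, Lemma A.4 gives $\hat w'Ge_j\to_p1$. Then $\|\hat w\|_2\ge1/(2K\tau\sqrt q)$ with probability tending to one, which suffices.

Let $\tau\to0$. We first show that $\sqrt q/\|\hat m_1\|_2=O_p(1)$. At least half of the indices $l$ satisfy $|G_{lj}|\le2K\tau$. Take any sequence of such indices, and let $x_{il}$ now denote the arguments of $\Psi$ in $\hat m_{1l}$. Along a further subsequence, for some $v>0$,

$$
\sum_ix_{il}\to_d\xi\sim N(0,v),\qquad \sum_ix_{il}^2\to_pv,\qquad \sum_i|x_{il}|^3\to_p0 .
$$

Since $\ln\Pi_z=\mathrm iz\sum_ix_{il}+\frac{z^2}2\sum_ix_{il}^2+O(z^3\sum_i|x_{il}|^3)$,

$$
\omega\hat m_{1l}\to_d2\int_0^1(1-z)e^{z^2v/2}\frac{\sin z\xi}z\,dz .
$$

The limit is a nonzero entire function of $\xi$, so it has no atom at zero. For every $a_n\to0$, it follows that $P(|\hat m_{1l}|\le a_n)\to0$ uniformly over these $l$. By Markov's inequality, at least $q/4$ entries exceed $a_n$ in absolute value with probability tending to one. This proves the claim about $\hat m_1$.

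Let $g=\hat m_1/\|\hat m_1\|_2$. Applying Lemma A.2(ii) conditionally, with probability tending to one,

$$
\sum_{t\ge2}|g'\hat m_t|\le\sum_{t\ge2}\big(\|Gv_t\|_2+\Lambda\sqrt{\ln q}/\nu_t\big)\le C\big(\tau\sqrt q+\sqrt{\ln q}\big)=o(\sqrt q).
$$

Thus $\|\hat w\|_2\ge g'\hat w\ge\eta(\|\hat m_1\|_2-o_p(\sqrt q))$. Since $\eta\sqrt q\asymp r(0)$, the proof is complete. ∎

**Proof of Theorem 4(i).** Consider the grid points $k_i=2^i\sqrt q\le c_1q$, where $c_1\le c_0$ is chosen below. Let $\hat\beta^{(i)}$ be the estimator (1) tuned for $k_i$. Write $\hat J_i$ and $J_i$ for the values of $\hat J$ and $J$ at $(\hat\beta^{(i)},\omega_{k_i})$.

Because $\|\hat\beta^{(i)}\|_2\le K$, Lemma A.2(i) applies for every $P\in\mathcal P$. With (A.1) it gives $E(\hat J_i-J_i)^2\le Cq2^{i/2}$. Hence, for a large constant $x$, with probability at least $1-\alpha/2$,

$$
|\hat J_i-J_i|\le xk_i\quad\text{for all }i .
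$$

Work on this event and on the event of Theorem 1(ii). Work also on the events (A.6) for all $k_i\ge\|\zeta\|_0$. Together these have probability at least $1-\alpha$.

If $k_i\ge\|\zeta\|_0$, then (A.3) and (A.6) give $J_i\le Ck_i$. Take $x\ge C$, and call $i$ *accepted* if $\hat J_i\le2xk_i$. Every $i$ with $k_i\ge\|\zeta\|_0$ is then accepted. Conversely, every accepted $i$ satisfies

$$
cq\min\{1,\omega_{k_i}^2\tau^2\|\hat\beta^{(i)}-\beta_0\|_2^2\}\le J_i\le3xk_i ,
$$

by Assumption 2 and (A.3). For small $c_1$, this implies $\|\hat\beta^{(i)}-\beta_0\|_2\le C\sqrt{k_i/q}/(\omega_{k_i}\tau)$.

Each accepted index thus yields a ball containing $\beta_0$. So do Theorem 1(ii) and the bound $\|\beta_0\|_2\le K$. Let $\mathcal C$ be the smallest of these balls. Comparing $k$ with the grid as in the proof of Theorem 2(i) gives $\operatorname{diam}\mathcal C\le C\bar r(k)$ on $\mathcal P(k)$. ∎

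### A.5 Proofs of the lower bounds

We use priors with matching moments, as in Cai and Low (2011). Take $j=1$ without loss of generality. Let $\tau_0=c_2\tau$ for a small universal constant $c_2$, and let $F_\beta$ be uniform on the two points $\pm\tau_0(1,\beta)$.

Given $0<b\le1$, call a distribution $Q$ on $\mathbb R^2$ *$(\beta,k)$-admissible* if $|\beta|\le b$ and, for some distribution $Q'$,

$$
Q=(1-\epsilon)F_\beta+\epsilon Q',\qquad \epsilon\le\min\Big(\frac13,\frac k{2q}\Big),\qquad 
\int\big[(x^2-\tau_0^2)_++y^2\big]dQ\le Cb\tau_0^2 .
$$

For distributions $Q_0,Q_1$, let $f_i$ be the density of $Q_i*N(0,I_2)$, and put

$$
\mathcal H^2(Q_0,Q_1)=\int\frac{(f_0-f_1)^2}{f_0+f_1}.
$$

**Lemma A.6.** *Each $Q$ induces a prior on distributions $P$ with the following properties.*

*(i) Suppose $Q$ is $(\beta,k)$-admissible, and either $\epsilon=0$ or $k\to\infty$. Then $P\in\mathcal P(k)$ and $\beta_{01}=\beta$ with prior probability at least $1-Cb-o(1)$.*

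*(ii) The marginal laws of the sample under $Q_0$ and $Q_1$ are within total variation distance $\sqrt q\,\mathcal H(Q_0,Q_1)+o(1)$.*

*Proof.* Draw $(x_l,y_l)$, $l\le q$, independently from $Q$. Independently draw a $q\times(p-1)$ matrix $B$ with i.i.d. $N(0,\tau_0^2)$ entries. Given these, let $Y_i$ and $X_{i1}$ be independent $N(0,2)$, and set

$$
Z_i=\frac{xX_{i1}+yY_i}{2\sqrt n}+N(0,I_q),\qquad X_{i,-1}=\frac{B'Z_i}{\sqrt n}+N(0,I_{p-1}),
$$

with independent noise terms. For $\beta_0=\beta e_1$,

$$
\zeta=y-\beta x,\qquad G=[x,B]+\Big[0,\frac{xx'+yy'}{2n}B\Big].
$$

(i) By Markov's inequality, $\|x\|_2^2+\|y\|_2^2\le2q\tau_0^2$ except with probability $Cb$. With probability tending to one, the operator norm of $B$ is at most $3\tau_0\sqrt q$, and at most $\min(k,0.4q)$ pairs come from $Q'$.

Since $q\tau_0^2\le c_2^2n$, the covariance matrices of $Z_i$ and $W_i$ then have eigenvalues between universal positive constants. Products of centered jointly Gaussian variables are sub-exponential, with variance at least the product of the two variances. So Assumption 1 holds. The upper bound on $G$ in Assumption 2 holds as well.

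It remains to check the majority rule. For pairs drawn from $F_\beta$, row $l$ of $[x,B]$ equals $\tau_0U_l'$. Here $U_1,\dots,U_q$ can be taken i.i.d., each consisting of a random sign followed by standard normals. There is a universal $c_3>0$ with $P(|U_l'v|\le2c_3)\le0.01$ for all unit $v$.

Slabs in $\mathbb R^p$ have VC dimension $O(p)$, so their empirical frequencies have expected uniform error at most $C\sqrt{p/q}$, with $C$ universal (Vershynin, 2018, Theorem 8.3.23). By $p\le q/K$ and the bounded differences inequality, with probability tending to one no such slab contains more than $0.02q$ of the $U_l$.

The second term of $G$ has norm at most $3c_2^2\tau_0\sqrt q$. For small $c_2$, it changes at most $0.01q$ entries of $Gv$ by more than $c_3\tau_0$. Hence at least $0.57q$ valid instruments have $|G_l'v|\ge c_3\tau_0$. Assumption 2 follows for large $K$.

(ii) Condition on $B$ and on the $n\times2$ matrix $A$ with rows $(X_{i1},Y_i)/(2\sqrt n)$. Their law does not depend on $Q$, and $A'A\preceq I_2$ with probability tending to one. On that event, column $l$ of the instrument matrix can be generated as

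$$
A\big[(x_l,y_l)'+N(0,I_2)\big]+N(0,I_n-AA').
$$

The remaining regressors are generated from the instruments. The sample is therefore a randomization of $q$ independent draws from $Q*N(0,I_2)$. The claim follows because $\mathcal H^2$ bounds the squared Hellinger distance, which is subadditive over products. ∎

We will use the following consequence. Suppose two priors have coefficients $\beta$ and $\beta'$, and both failure probabilities and the total variation distance are at most $1/50$. Then any estimator errs by at least $|\beta-\beta'|/2$ with probability at least $1/3$, for some distribution in one of the two classes. An interval that is honest over both classes contains both values with probability at least $1-2\alpha-4/50\ge1/2$, for some distribution in the first class.

Write $\langle x\rangle$ for the point mass at $x$. For a compactly supported signed measure $\sigma$ on $\mathbb R$, the Hermite expansion gives

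$$
\|\sigma\|_*^2:=\int\frac{(\sigma*\phi)^2}\phi=\sum_{i\ge0}\frac1{i!}\Big(\int x^id\sigma\Big)^2 .
$$

**Lemma A.7.** *Let $d\in\{1,2\}$ and $0<y\le1$. Let $\sigma$ be a signed measure on $[-y,y]$ with $\int d|\sigma|\le2$ that annihilates polynomials of degree less than $d$. Then $\|\sigma\|_*\le Cy^d$. If $M\ge1$ is an integer with $y\sqrt M\le1/40$, there is a compactly supported signed measure $\tilde\sigma$ of total mass zero such that*

$$
\int(1+Mx^2)\,d|\tilde\sigma|\le C(y\sqrt M)^d,\qquad \|\sigma-\tilde\sigma\|_*\le Cy^d2^{-M}.
$$

*Proof.* The first claim is immediate from the series. For the second, let $a=\sqrt M/8$, and define the polynomial $S$ of degree $4M$ by

$$
S(a\sin\vartheta)=\Big(\frac{\sin(2M+1)\vartheta}{(2M+1)\sin\vartheta}\Big)^2 .
$$

Then $0\le(1+Mx^2)S(x)\le2$ on $[-a,a]$, and $S\ge1/2$ on $[-y,y]$.

Bernstein's inequality for a polynomial $g$ states that $|g'(x)|\le\deg(g)(a^2-x^2)^{-1/2}\sup_{[-a,a]}|g|$. If $\deg g\le5M$, applying it on nested intervals gives $|g^{(i)}|\le CM^{i/2}\sup_{[-a,a]}|g|$ on $[-y,y]$, for $i\le2$. This also applies to $S$. By Taylor's formula,

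$$
\Big|\int\frac gS\,d\sigma\Big|\le2y^d\sup_{[-y,y]}|(g/S)^{(d)}|\le C(y\sqrt M)^d\sup_{[-a,a]}|g| .
$$

By the Hahn–Banach and Riesz theorems, this functional of $g$ is represented by a signed measure on $[-a,a]$ of total variation at most $C(y\sqrt M)^d$. Let $\tilde\sigma$ be that measure multiplied by $S$. The first bound follows, and $\tilde\sigma$ has the same moments as $\sigma$ up to order $M$.

For $i>M$, the $i$th moments of both measures are at most $Cy^dMa^i$ in absolute value, and $a^{2i}/i!\le(e/64)^i$. Summing the series gives the second bound. ∎

**Proof of Theorem 2(ii).** Let $\sigma_x=\langle x\rangle-\langle-x\rangle$, so that

$$
F_b-F_{-b}=\tfrac12\sigma_{\tau_0}\otimes\sigma_{b\tau_0}.
$$

Suppose $b\tau_0\sqrt M\le1/40$, and use Lemma A.7 with $d=1$. Let $\sigma^\circ=\tilde\sigma_{\tau_0}$ if $\tau_0\sqrt M\le1/40$, and $\sigma^\circ=\sigma_{\tau_0}$ otherwise. The measure $N=\frac12\sigma^\circ\otimes\tilde\sigma_{b\tau_0}$ has positive and negative parts $N^\pm$ of equal mass $m_N$. Lemma A.7 gives

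$$
m_N\le Cb\,h(\tau_0\sqrt M),\qquad \int\big[(x^2-\tau_0^2)_++y^2\big]d|N|\le Cb\tau_0^2 . \tag{A.9}
$$

Define $Q_\pm=(F_{\pm b}+N^\mp)/(1+m_N)$. These distributions are $(\pm b,k)$-admissible when $m_N\le\min\{1/3,k/(2q)\}$.

The sum of their convolved densities is at least $c\,g(x)\phi(y)$, where $g(x)=\phi(x-\tau_0)+\phi(x+\tau_0)$. Let $\|\sigma\|_g^2=\int(\sigma*\phi)^2/g$. We have $|\sigma_{\tau_0}*\phi|\le g$ always, and $g\ge\phi$ when $\tau_0\le1$. Hence

$$
\|\sigma_{\tau_0}\|_g\le C\min(1,\tau_0),\qquad \|\sigma_{\tau_0}-\sigma^\circ\|_g\le C\min(1,\tau_0)2^{-M}.
$$

Now

$$
2(1+m_N)(Q_+-Q_-)=(\sigma_{\tau_0}-\sigma^\circ)\otimes\sigma_{b\tau_0}+\sigma^\circ\otimes(\sigma_{b\tau_0}-\tilde\sigma_{b\tau_0}),
$$

and therefore

$$
\mathcal H(Q_+,Q_-)\le Cb\,h(\tau_0)2^{-M}. \tag{A.10}
$$

The same calculation without $N$ gives $\mathcal H(F_b,F_{-b})\le Cb\,h(\tau_0)$ whenever $b\tau_0\le1$.

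Take $b=cr(k)$ with $c$ small. If $k\le\sqrt q$, use $F_{\pm b}$, for which $\sqrt q\,\mathcal H\le Cc$. If $k>\sqrt q$, use $Q_\pm$ with $M=\lceil\ell_k\rceil$, so that $2^M\ge k/\sqrt q$. Then

$$
b\tau_0\sqrt M\le Cc,\qquad m_N\le Cck/q,\qquad \sqrt q\,\mathcal H\le Cc .
$$

In both cases, Lemma A.6 and its consequence finish the proof. ∎

**Proof of Theorem 3(ii).** Pass to a subsequence with $k\ge c_4\sqrt q$ for some $c_4>0$. Fix $M$ and use $Q_\pm$ with $b=c_5r(0)/M$. Assumption 3 implies $b\to0$ and $b\tau_0\to0$. By (A.9), both priors are admissible for a small $c_5$ that does not depend on $M$. By (A.10) and Lemma A.6, the two laws of the sample are within total variation distance $C2^{-M}+o(1)$.

Suppose (3) holds. Under $Q_-$, the event $\{\hat b_j>0\}$ has probability at most $1/2+o(1)$. Under $Q_+$, it has probability at least $\Phi(c'/M)-o(1)$, where $c'>0$ does not depend on $M$. Hence $\Phi(c'/M)-1/2\le C2^{-M}$ for every $M$, which is false for large $M$. ∎

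**Proof of Theorem 4(ii).** Let $b=c\bar r(k)$ with $c$ small, and put

$$
\sigma=\tfrac34\langle b\tau_0\rangle+\tfrac14\langle-3b\tau_0\rangle-\langle0\rangle .
$$

This measure annihilates affine functions. If $k>\sqrt q$, apply Lemma A.7 with $d=2$, $y=3b\tau_0$ and $M=\lceil\ell_k\rceil$. This is allowed because $y\sqrt M\le Cc\sqrt{\epsilon_k}$. If $k\le\sqrt q$, set $\tilde\sigma=0$. In both cases $\tilde\sigma^+$ and $\tilde\sigma^-$ have a common mass $m\le Cc^2k/q$, and

$$
\int x^2d|\tilde\sigma|\le Cb^2\tau_0^2,\qquad \sqrt q\,\|\sigma-\tilde\sigma\|_*\le Cc^2 .
$$

Let $Q_0$ and $Q_1$ be the laws of $\pm(\tau_0,\xi)$, where the sign is uniform and independent of $\xi$, and $\xi$ has the respective laws

$$
\frac{\langle0\rangle+\tilde\sigma^+}{1+m}\qquad\text{and}\qquad\frac{\langle0\rangle+\sigma+\tilde\sigma^-}{1+m}.
$$

Then $Q_0$ is $(0,k)$-admissible and $Q_1$ is $(b,q)$-admissible. Conditioning on the sign and using the convexity of $\mathcal H^2$ gives $\mathcal H(Q_0,Q_1)\le C\|\sigma-\tilde\sigma\|_*$. By Lemma A.6 and its consequence, an interval that is honest over $\mathcal P$ contains both $0$ and $b$ with probability at least $1/2$, for some $P\in\mathcal P(k)$. ∎
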